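\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{tw}{Theorem}[section]
\newtheorem{lemma}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[tw]{Definition}
\newtheorem{remark}[tw]{Remark}
\newtheorem{example}[tw]{Example}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}
\newcommand{\dm}{\,d\mu}

\title[Sharp embeddings under a lower bound on the measure]{Sharp embeddings of variable Sobolev, Besov, and Triebel--Lizorkin spaces under a lower bound on the measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove local and global embeddings of variable Haj{\l}asz--Sobolev, Triebel--Lizorkin, and Besov spaces on every metric measure space satisfying $\mu(B(x,r))\ge br^{Q(x)}$ for $r\le1$. No doubling condition and no upper bound on the measure is assumed, the dimension $Q(\cdot)$ need only be measurable, and $s(\cdot)p(\cdot)$ may touch or cross $Q(\cdot)$. One inequality, with an explicit Musielak--Orlicz target, covers all cases. It gives the Sobolev inequality for Besov spaces in the full range $q\le Qp/(Q-sp)$, Trudinger inequalities with the exponents $p'(\cdot)$ and $q'(\cdot)$, and the Morrey inequality for every $q$. For log-H\"older $Q(\cdot)$ and the natural range of $s(\cdot)$, the inequality is equivalent to the lower bound on the measure, without uniform perfectness. On Ahlfors regular spaces the target and the range of $q$ are sharp.
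\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

How much integrability a function gains from its smoothness depends on how small the balls of the underlying space can be. For the pointwise gradients introduced by Haj{\l}asz \cite{H96,H03}, the relevant condition is the lower bound $\mu(B(x,r))\ge br^Q$. Its equivalence with local Sobolev inequalities was established in \cite{AGH}. The Besov and Triebel--Lizorkin scales of \cite{KYZ} were treated in \cite{K,AYY}, and variable dimension was introduced in \cite{HHL}.

Alvarado, Dymek, G\'orka, and Karak \cite{ADGK} recently developed this theory for the variable spaces $M^{s(\cdot),p(\cdot)}$, $M^{s(\cdot)}_{p(\cdot),q(\cdot)}$, and $N^{s(\cdot)}_{p(\cdot),q(\cdot)}$. Their local and global theorems \cite[Theorems 4.3 and 4.6]{ADGK} assume that $p$, $s$, and $Q$ are log-H\"older continuous and that $sp$ is uniformly below $Q$, identically equal to $Q$, or uniformly above $Q$. In the first two cases the global embeddings also require geometric doubling and a uniform upper bound on the measure of balls of a fixed radius. Besov spaces reach the critical target only for $q\le p$, as in \cite{K,AYY}, and the exponential estimate has power one.

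Two later papers make progress for constant exponents. Mart\'in \cite{M} obtains global embeddings, including Lorentz refinements, without doubling, for non-atomic infinite measures with a lower bound at all radii. He also treats Besov spaces defined by averaged differences, assuming that the averaging operators are uniformly bounded. Alvarado, Dughayshim, and Haj{\l}asz \cite{ADH} prove the Trudinger inequality with power $Q/(Q-1)$ for $M^{1,Q}$, on balls and on bounded spaces, and find the growth of the Sobolev constant as $p\uparrow Q$. In $\mathbb R^n$, exponents that reach the dimension are treated in \cite{HH,CD}. The Euclidean range $q\le np/(n-sp)$ for Besov spaces is classical \cite{ST}, and variable Franke embeddings are proved in \cite{GKV}.

Our main result, Theorem~\ref{main}, shows that for log-H\"older $p$ and $s$ the lower bound on the measure suffices by itself. Together with Theorem~\ref{classical}, it improves \cite{ADGK} in the following ways.
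\begin{itemize}
\item The global embeddings need neither geometric doubling nor an upper measure bound.
\item The dimension $Q$ need not be continuous, and no relation between $sp$ and $Q$ is assumed.
\item The local Sobolev inequality holds without the factor $(\mu(B)/r^{Q})^{1/\gamma}$, where $\gamma=Qp/(Q-sp)$. This factor, which can be arbitrarily large, is also present in the local inequalities of \cite{AGH,ADH} once they are written without averages.
\item Besov spaces embed into $L^{\gamma(\cdot)}$ whenever $q\le\gamma$. For $q>\gamma$ the loss is only logarithmic, and the Morrey inequality holds for all $q$.
\item The exponential estimate holds with power $p'(x)$ for Sobolev and Triebel--Lizorkin spaces and $q'(x)$ for Besov spaces, both locally and globally.
\end{itemize}
To our knowledge, the statements about $N^s_{p,q}$ with $q>p$ are new in this generality even for constant exponents.

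A second group of results shows that little more can be asked. For log-H\"older $Q$, our inequality characterizes the lower bound in every regime and on every metric measure space (Theorem~\ref{nec}). For measurable $Q$ the Sobolev embedding no longer implies the lower bound (Example~\ref{ex1}), but a pointwise form of it does (Theorem~\ref{necpt}). The target and the range of $q$ are optimal on Ahlfors regular spaces (Theorem~\ref{opt}), and the log-H\"older modulus of $p$ cannot be weakened (Example~\ref{ex2}). We do not study best constants, and we obtain a Lorentz refinement only for constant exponents.

The proof joins a point $x$ to a reference value through points of small gradient, as in \cite{H03}. All our balls are centered at $x$, which is why $Q$ may be discontinuous. The chain is stopped at a scale depending on $x$, in the manner of Hedberg \cite{Hed}. In the Sobolev case we retain the $\ell^p$-summability of the increments, which is also the key idea of \cite{ADH}. In the Besov case a stopping time takes the place of covering and maximal function arguments. The necessity proof uses the iteration of cut-off functions from \cite{KMR,AGH,ADGK}.

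Section~\ref{s1} contains notation and three lemmas. Sections~\ref{s2} and~\ref{s3} describe the target spaces and the smoothness spaces. The embeddings are proved in Section~\ref{s4}, their converses in Section~\ref{s5}, and their optimality in Section~\ref{s6}.

\section{Notation and Preliminaries}\label{s1}

\subsection{Metric measure spaces and exponents}
A \texttt{metric measure space} $(X,d,\mu)$ is a metric space with a Borel measure that is positive and finite on all open balls $B(x,r)$. Such a space is separable. For $B=B(x,r)$ we write $\sigma B=B(x,\sigma r)$ and $u_B=\fint_Bu\dm$. Also, $t_+=\max\{t,0\}$ and $\log_+t=(\log t)_+$.

The class $\cP(X)$ consists of the measurable $p:X\to(0,\infty]$ with $p^-:=\inf p>0$, and $\cP_b(X)$ of those with, in addition, $p^+:=\sup p<\infty$. We write $p\ll q$ if $\inf(q-p)>0$. A function $f$ is \texttt{log-H\"older continuous} if
\[
|f(x)-f(y)|\le\frac{C_{\log}(f)}{\log(e+1/d(x,y))}\qquad(x\ne y).
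\]
The superscript in $\cP^{\log}(X)$ and $\cP_b^{\log}(X)$ means that $1/p$ has this property. For $p\in\cP_b^{\log}(X)$, so does $p$. Throughout the paper, except in Example~\ref{ex2},
\[
p,s\in\cP_b^{\log}(X),\qquad Q\in\cP_b(X),\qquad q\in\cP(X).
\]
The measure is \texttt{lower Ahlfors $Q(\cdot)$-regular} if, for some $b\in(0,1]$,
\begin{equation}\label{lower}
\mu(B(x,r))\ge br^{Q(x)}\qquad(x\in X,\ 0<r\le1).
\end{equation}
It is \texttt{Ahlfors $Q(\cdot)$-regular} if the reverse inequality also holds, with another constant. We set
\[
\theta:=\frac1p-\frac sQ,\qquad \alpha:=s-\frac Qp=-Q\theta,\qquad \gamma:=\frac1{\theta_+}\in(0,\infty].
\]
Thus $\gamma=Qp/(Q-sp)$ at the points where $sp<Q$.

The constants in $\lesssim$ and $\approx$ depend only on $p^\pm,s^\pm,Q^\pm,q^-$, on the parameters $\sigma$ and $\tau$ below, and on the constants in the hypotheses of the statement at hand. They never depend on points, radii, or functions.

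\subsection{Auxiliary lemmas}
We often use the following observation. If $F\ge0$, $\int_EF\dm\le1$, and $0<\mu(E)<\infty$, then outside any given null set there is $y\in E$ with $F(y)\le2/\mu(E)$.

\begin{lemma}\label{log}
Let $f$ be log-H\"older continuous, $R\ge1$, and $0<\rho\le1$. If $d(x,y)\le R\rho$ and $|\log T|\le R\log(e/\rho)$, then $T^{f(x)}\approx T^{f(y)}$, with constants depending on $R$ and $C_{\log}(f)$.
\end{lemma}
\begin{proof}
For $x\ne y$ we have $\log(e/\rho)\le(2+\log R)\log(e+1/d(x,y))$. Hence $|f(x)-f(y)|\,|\log T|$ is bounded.
\end{proof}

\begin{lemma}\label{nested}
Assume \eqref{lower}. Let $0<\rho\le1$, $B_k=B(x,2^{-k}\rho)$, and $\mu(Z)=0$. If $G\ge0$, $\int_{B_0}G\dm\le1$, and $t_k=\inf_{B_k\setminus Z}G$, then $\sum_{k\ge0}(2^{-k}\rho)^{Q(x)}t_k\lesssim1$.
\end{lemma}
\begin{proof}
The $t_k$ are finite and non-decreasing. With $t_{-1}=0$, we have $\sum_j(t_j-t_{j-1})\chi_{B_j}\le G$ on $B_0\setminus Z$. Therefore
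\[
\sum_k(2^{-k}\rho)^{Q(x)}t_k=\sum_j(t_j-t_{j-1})\sum_{k\ge j}(2^{-k}\rho)^{Q(x)}\lesssim\sum_j(t_j-t_{j-1})\mu(B_j)\le1.\qedhere
\]
\end{proof}

\begin{lemma}\label{iter}
Let $D>1$ and $\zeta>0$. If $\inf_ja_j>0$ and $a_{j+1}\le D^{j+1}a_j^{1+\zeta}$ for $j\ge0$, then $a_0>D^{-1/\zeta-1/\zeta^2}$.
\end{lemma}
\begin{proof}
Otherwise induction gives $a_j\le D^{-j/\zeta}a_0\to0$.
\end{proof}

\section{Variable Exponent Target Spaces}\label{s2}

\subsection{Lebesgue and H\"older spaces}
The quasi-norm of $L^{p(\cdot)}(E)$ is
\[
\|u\|_{L^{p(\cdot)}(E)}=\inf\Big\{\Lambda>0:\int_E|u/\Lambda|^{p}\dm\le1\Big\}.
\]
If $\mu(E)\le1$ and $p\le P$ on $E$, then $\|\chi_E\|_{L^{p(\cdot)}}\le\mu(E)^{1/P}$. When $\alpha^->0$, the space $C^{0,\alpha(\cdot)}(X)$ has the norm $\sup|u|+\sup_{x\ne y}|u(x)-u(y)|/d(x,y)^{\alpha(x)}$.

\subsection{The Sobolev conjugate}
Fix $\tau>1$ and $m\in\cP(X)$. Later $m$ will be $p$ or $q$. Define $m'\in[1,\infty]$ by $1/m'=(1-1/m)_+$, and put $\nu=\tau(\theta-1/m)_+$. For $t\ge1$ let
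\[
H(x,t)=\big(1+\min\{\log t,\,|\theta(x)|^{-1}\}\big)^{1/m'(x)},
\]
where $0^{-1}=\infty$. Our target is described by
\begin{equation}\label{Psi}
\Psi(x,t)=\begin{cases}t^{1/p(x)},&0\le t\le1,\\
t^{1/\gamma(x)}\,H(x,t)\,(1+\log t)^{\nu(x)},&t\ge1.\end{cases}
\end{equation}
The last factor is $1$ wherever $m\le\gamma$, and so everywhere if $m=p$. At scale $r\in(0,1]$ we use
\[
\Psi_r(x,t)=r^{\alpha(x)}\Psi(x,r^{Q(x)}t),
\]
and we define
\[
\|u\|_{\Psi_r,E}=\inf\Big\{\Lambda>0:\ |u|\le\Lambda\Psi_r(\cdot,F)\text{ a.e.\ in $E$ for some }F\ge0\text{ with }\int_EF\dm\le1\Big\}.
\]
Since $\Psi_r(x,\cdot)$ is continuous and non-decreasing, this is the Luxemburg functional of the Musielak--Orlicz function $\Phi_r(x,\xi)=\inf\{t\ge0:\Psi_r(x,t)\ge\xi\}$.

We shall use H\"older's inequality $\sum v_ka_k\le\|v\|_{\ell^{m'(x)}}\|a\|_{\ell^{m(x)}}$ for finite non-negative sequences. It is valid also for $m(x)\le1$, and for each $v$ equality holds for some $a\ne0$.

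\begin{lemma}\label{props}
Let $\kappa=\frac12\min\{s^-/Q^+,1/p^+\}$. The following hold, with exponents evaluated at $x$.
\begin{enumerate}[\rm(i)]
\item $\Psi(x,at)\le a^C\Psi(x,t)$ for $a\ge1$ and $t\ge0$.
\item $\Psi(x,t)\lesssim t^{1/p-\kappa}$ for $t\ge0$.
\item For $K\ge0$ and $c\in\{\frac12,1\}$, we have $\|(2^{-ckQ|\theta|})_{k=0}^K\|_{\ell^{m'}}\approx H(x,2^{KQ})$. Consequently,
\[
\|(2^{kQ\theta})_{k=0}^K\|_{\ell^{m'}}\approx2^{KQ/\gamma}H(x,2^{KQ}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) and $t\ge1$, replacing $t$ by $at$ multiplies each of the two logarithmic brackets by at most $1+\log a\le a$. The case $at\le1$ is clear, and the case $t<1<at$ follows by passing through the value $1$. Part (ii) holds because $1/p-1/\gamma\ge2\kappa$. For (iii), put $a=cQ|\theta|\log2$ and $n=\min\{K,1/a\}$. Then $\sum_{k=0}^Ke^{-ak}\le1+n$, and at least $(1+n)/2$ of the terms are $\ge1/e$. So the norm is comparable to $(1+n)^{1/m'}\approx H(x,2^{KQ})$.
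\end{proof}

\section{Variable Exponent Smoothness Spaces}\label{s3}

We use the definitions of \cite{ADGK}; see also \cite{AH,HSZ}. Let $u$ be measurable and finite a.e.\ on an open set $\Omega$. Non-negative measurable functions $(g_j)_{j\in\mathbb Z}$ form a \texttt{vector gradient} of $u$ if
\[
|u(x)-u(y)|\le d(x,y)^{s(x)}g_j(x)+d(x,y)^{s(y)}g_j(y)
\]
for all $x,y\in\Omega$ outside a null set with $2^{-j-1}\le d(x,y)<2^{-j}$. If every $g_j$ equals $g$, then $g$ is a \texttt{scalar gradient}.

The quasi-norm of $(g_j)$ in $L^{p(\cdot)}(\ell^{q(\cdot)})$ is the $L^{p(\cdot)}$ quasi-norm of $x\mapsto\|(g_j(x))\|_{\ell^{q(x)}}$. Its quasi-norm in $\ell^{q(\cdot)}(L^{p(\cdot)})$ is the infimum of all $\Lambda>0$ such that
\[
\sum_j\inf\Big\{\lambda>0:\int_\Omega\Big(\frac{g_j}{\Lambda\lambda^{1/q}}\Big)^p\dm\le1\Big\}\le1,
\]
where $\lambda^{1/\infty}=1$. If the latter quasi-norm is less than $1$, then there are numbers $\lambda_j>0$ and functions $G_j\ge0$ with
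\begin{equation}\label{factor}
g_j\le\lambda_j^{1/q}G_j^{1/p},\qquad\sum_j\lambda_j\le C_0,\qquad\int_\Omega G_j\dm\le C_0,
\end{equation}
where $C_0=2$. Conversely, \eqref{factor} with $C_0\ge1$ bounds the quasi-norm by $C_0^{1/p^-+1/q^-}$.

Taking the infimum of these two quasi-norms over all vector gradients defines $\dot M^{s(\cdot)}_{p(\cdot),q(\cdot)}(\Omega)$ and $\dot N^{s(\cdot)}_{p(\cdot),q(\cdot)}(\Omega)$, respectively. For $A\in\{M,N\}$ we abbreviate these spaces to $\dot A(\Omega)$, and we put $\|u\|_{A(\Omega)}=\|u\|_{\dot A(\Omega)}+\|u\|_{L^{p(\cdot)}(\Omega)}$. The Haj{\l}asz--Sobolev space $M^{s(\cdot),p(\cdot)}$ is the case $A=M$, $q\equiv\infty$. The quasi-norms do not increase when $q$ increases \cite[Proposition 3.2]{ADGK} or when $\Omega$ shrinks. From now on, \eqref{Psi} is used with
\[
m=p\quad\text{if }A=M,\qquad m=q\quad\text{if }A=N.
\]
Since the Besov target depends on $q(x)$, some regularity of $q$ is natural.

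\begin{defi}
The exponent $q$ is \texttt{admissible} if there is $L$ such that
\begin{equation}\label{adm}
\frac1{q(x)}-\frac1{q(y)}\le\frac L{\log(e+1/d(x,y))}+L\,(Q(x)-Q(y))_+\qquad(x\ne y).
\end{equation}
\end{defi}

Every $q\in\cP^{\log}(X)$ is admissible, including $q\equiv\infty$. So is $q=\gamma$, for every $Q\in\cP_b(X)$, because
\[
\theta(x)-\theta(y)=\frac1{p(x)}-\frac1{p(y)}+\frac{s(y)-s(x)}{Q(y)}+s(x)\frac{Q(x)-Q(y)}{Q(x)Q(y)}.
\]
An arbitrary $q$ is handled by passing to an admissible majorant.

\section{Embeddings of Variable Exponent Smoothness Spaces}\label{s4}

We first prove one inequality valid in all regimes and then specialize it.

\subsection{Local and global inequalities}

\begin{tw}\label{main}
Let $(X,d,\mu)$ be a metric measure space satisfying \eqref{lower} with $Q\in\cP_b(X)$. Let $p,s\in\cP_b^{\log}(X)$, $q\in\cP(X)$, $\sigma>1$, and $A\in\{M,N\}$. If $A=N$, assume that $q$ is admissible. Then there is $C$ such that the following hold for all $r\in(0,1]$.
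\begin{enumerate}[\rm(i)]
\item For every ball $B$ of radius $r$ and every $u\in\dot A(\sigma B)$,
\begin{equation}\label{loc}
\inf_{c\in\mathbb R}\|u-c\|_{\Psi_r,B}\le C\|u\|_{\dot A(\sigma B)}.
\end{equation}
\item For every $u\in A(X)$,
\begin{equation}\label{glob}
\|u\|_{\Psi_r,X}\le C\big(\|u\|_{\dot A(X)}+\|r^{-s}u\|_{L^{p(\cdot)}(X)}\big).
\end{equation}
\item Let $A=M$. If $g$ is a scalar gradient of $u$ on $X$ and $G=g^p+(r^{-s}|u|)^p$ satisfies $\int_XG\dm\le1$, then
\begin{equation}\label{pt}
|u(x)|\le C\Psi_r(x,G(x))\quad\text{for a.e.\ }x\in X.
\end{equation}
\end{enumerate}
\end{tw}

\begin{proof}
In the \emph{local case} (i), put $E=B$ and $\Omega=\sigma B$. In the \emph{global case} (ii) and (iii), put $E=\Omega=X$ and $\sigma=2$. By homogeneity, in (i) and (ii) we may assume that $u$ has a vector gradient $(g_j)$ of quasi-norm less than $1$, and in (ii) also that $\|r^{-s}u\|_{L^{p(\cdot)}}<1$. In (iii), take $g_j=g$. By Lemma~\ref{props}(i), it suffices to find $c\in\mathbb R$ and $F\ge0$ with
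\begin{equation}\label{goal}
|u-c|\lesssim\Psi_r(\cdot,F)\ \text{ a.e.\ in }E,\qquad\int_EF\dm\lesssim1,
\end{equation}
where $c=0$ in the global case and $F=G$ in (iii).

\medskip\noindent\textbf{Step 1: one majorant for each scale.}
Let $r_k=2^{-k}r$, and let $j_0$ be the largest integer with $4\sigma r\le2^{-j_0}$. For $k\ge0$ put
\[
\omega_k=\sup_{j\ge j_0+k}2^{-js}g_j.
\]
In the global case, add $|u|$ to $\omega_0$. Then $\omega_{k+1}\le\omega_k$, and for $y,z\in\Omega$ outside a null set $Z$,
\begin{equation}\label{omega}
|u(y)-u(z)|\le\omega_k(y)+\omega_k(z)\quad\text{if }d(y,z)<4\sigma r_k.
\end{equation}

If $A=M$, then $\|\sup_jg_j\|_{L^{p(\cdot)}}\le1$. Hence there is $G\ge0$, which in (iii) is the given function, with
\begin{equation}\label{omegaM}
\omega_k\lesssim r_k^{s}G^{1/p},\qquad\int_\Omega G\dm\le1.
\end{equation}

If $A=N$, take $\tilde\lambda_j$ and $\tilde G_j$ as in \eqref{factor}. Let $\epsilon=s^-/(1/p^-+1/q^-)$ and
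\[
\lambda_k=c_1\Big((k+1)^{-\tau}+\sum_{i\ge0}2^{-i\epsilon}\tilde\lambda_{j_0+k+i}\Big),\qquad G_k=c_1\sum_{i\ge0}2^{-i\epsilon}\tilde G_{j_0+k+i}.
\]
In the global case, add $c_1(r^{-s}|u|)^p$ to $G_0$. For $j=j_0+k+i$ we have $\tilde\lambda_j\le2^{i\epsilon}\lambda_k/c_1$ and $\tilde G_j\le2^{i\epsilon}G_k/c_1$, while $2^{-is}2^{i\epsilon(1/q+1/p)}\le1$. For a small constant $c_1>0$ we therefore obtain
\begin{equation}\label{omegaN}
\omega_k\lesssim r_k^s\lambda_k^{1/q}G_k^{1/p},\qquad\int_\Omega G_k\dm\le1,\qquad\sum_{k\ge0}\lambda_k\le1,\qquad\lambda_k\ge c_1(k+1)^{-\tau}.
\end{equation}
Enlarge $Z$ so that these bounds hold, and all functions involved are finite, on $\Omega\setminus Z$.

\medskip\noindent\textbf{Step 2: the chain.}
In the local case, \eqref{omega} gives $u(y)-\omega_0(y)\le u(z)+\omega_0(z)$ for all $y,z\in\Omega\setminus Z$. We set $c=\sup_{\Omega\setminus Z}(u-\omega_0)$. In the global case we set $c=0$. In both cases
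\begin{equation}\label{base}
|u-c|\le\omega_0\quad\text{on }\Omega\setminus Z.
\end{equation}
Fix $x\in E\setminus Z$. For the rest of the proof, exponents written without an argument in a pointwise estimate are evaluated at $x$. Put $\eta=\min\{1,\sigma-1\}$ and $B_k=B(x,\eta r_k)\subseteq\Omega$. For any points $y_k\in B_k\setminus Z$ we have $d(y_k,y_{k+1})<3r_{k+1}$, so
\[
|u(y_{k+1})-u(y_k)|\le\omega_{k+1}(y_{k+1})+\omega_k(y_k).
\]
Combining this with \eqref{omega} for the pair $x,y_K$ and with \eqref{base} at $y_0$, we get
\begin{equation}\label{chain}
|u(x)-c|\le\omega_K(x)+2\sum_{k=0}^K\omega_k(y_k)\qquad(K\ge0).
\end{equation}

\medskip\noindent\textbf{Step 3: the case $A=M$.}
We prove \eqref{goal} with $F=G$. Put $T=r^QG(x)$. If $T\le1$, then \eqref{base} and \eqref{omegaM} give $|u(x)-c|\lesssim r^\alpha T^{1/p}=\Psi_r(x,G(x))$. Suppose that $T>1$, and let
\[
\lambda_k=2^{-k}+r_k^Q\inf_{B_k\setminus Z}G.
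\]
By Lemma~\ref{nested}, $\sum_k\lambda_k\lesssim1$. Choose $y_k\in B_k\setminus Z$ with $G(y_k)\le\lambda_kr_k^{-Q}$. Since $r_k\le\lambda_k\lesssim1$, Lemma~\ref{log} gives
\[
\omega_k(y_k)\lesssim r_k^{s(y_k)}(\lambda_kr_k^{-Q})^{1/p(y_k)}\approx r_k^\alpha\lambda_k^{1/p}=r^\alpha2^{kQ\theta}\lambda_k^{1/p}.
\]
Let $K$ be the least integer with $2^{KQ}\ge T$. Then $\omega_K(x)\lesssim r^\alpha2^{KQ\theta}$. By \eqref{chain}, H\"older's inequality, and Lemma~\ref{props}(iii) and (i),
\[
|u(x)-c|\lesssim r^\alpha\|(2^{kQ\theta})_{k=0}^K\|_{\ell^{p'}}\approx r^\alpha\Psi(x,2^{KQ})\lesssim r^\alpha\Psi(x,T).
\]
This proves the theorem for $A=M$.

\medskip\noindent\textbf{Step 4: good points for $A=N$.}
We claim that $y_k\in B_k\setminus Z$ can be chosen with
\begin{equation}\label{good}
\omega_k(y_k)\lesssim r_k^\alpha\lambda_k^{1/q}.
\end{equation}
Let $\delta=(k+1)^{-1/2}$.

Suppose first that $Q(z)\ge Q(x)-\delta$ for all $z\in\frac12B_k$. By \eqref{lower}, there is $y_k\in\frac12B_k\setminus Z$ with $G_k(y_k)\lesssim r_k^{-Q}$. Condition \eqref{adm} gives $1/q(x)-1/q(y_k)\lesssim\delta$. Since $\lambda_k\le1$ and $\delta\log(1/\lambda_k)\lesssim1$, it follows that $\lambda_k^{1/q(y_k)}\lesssim\lambda_k^{1/q}$. Now \eqref{good} follows from \eqref{omegaN} and Lemma~\ref{log}.

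Otherwise, some $z\in\frac12B_k$ has $Q(z)<Q(x)-\delta$. Then the ball is larger than \eqref{lower} at $x$ predicts:
\[
\mu(B_k)\ge\mu(B(z,\eta r_k/2))\gtrsim r_k^{Q}2^{k\delta}.
\]
Choose $y_k\in B_k\setminus Z$ with $G_k(y_k)\lesssim r_k^{-Q}2^{-k\delta}$. Using $\lambda_k\le1$ and Lemma~\ref{log}, we get $\omega_k(y_k)\lesssim r_k^\alpha2^{-k\delta/p^+}$. Since $2^{-k\delta/p^+}\lesssim(k+1)^{-\tau/q^-}\lesssim\lambda_k^{1/q}$, this again gives \eqref{good}.

\medskip\noindent\textbf{Step 5: the stopping time for $A=N$.}
Let $E_K$ be the set of $x\in E\setminus Z$ for which $K$ is the least index $k\ge0$ with $G_k(x)\le r_k^{-Q(x)}$. These sets cover almost all of $E$, because $\mu(\{G_k>r_k^{-Q}\})\le r_k^{Q^-}\to0$.

On $E_0$, put $F=G_0$. There \eqref{base} and \eqref{omegaN} give $|u-c|\lesssim r^sG_0^{1/p}=\Psi_r(\cdot,F)$.

Let $K\ge1$. On $E_K$ we have $G_{K-1}>r_{K-1}^{-Q}$, and hence
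\begin{equation}\label{size}
\int_{E_K}r_K^{-Q(x)}\dm(x)\le2^{Q^+}.
\end{equation}
For $x\in E_K$ we also have $\omega_K(x)\lesssim r_K^\alpha\lambda_K^{1/q}$. So \eqref{chain} and \eqref{good} yield
\begin{equation}\label{SK}
|u(x)-c|\lesssim r^\alpha S_K,\qquad S_K:=\sum_{k=0}^K2^{kQ\theta}\lambda_k^{1/q}.
\end{equation}
Define numbers, independent of $x$, by
\[
\beta_K=2^{-KQ^-/2}+\sum_{k=0}^K2^{-(K-k)Q^-/2}\lambda_k,
\]
and put $F=\beta_Kr_K^{-Q}$ on $E_K$. Since $\sum_K\beta_K\lesssim1$, \eqref{size} gives $\int_EF\dm\lesssim1$.

It remains to show that $S_K\lesssim\Psi(x,T)$ for $x\in E_K$, where $T=r^QF(x)=\beta_K2^{KQ}$. As $T\ge2^{KQ/2}$, we have
\begin{equation}\label{T}
T\ge1,\qquad H(x,2^{KQ})\le2H(x,T),\qquad K+1\lesssim1+\log T.
\end{equation}
If $\theta\le0$, then H\"older's inequality and Lemma~\ref{props}(iii) give $S_K\lesssim H(x,2^{KQ})\lesssim\Psi(x,T)$. If $\theta>0$, put $w_k=2^{-(K-k)Q\theta/2}$. The same two tools give
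\[
S_K=2^{KQ\theta}\sum_{k=0}^Kw_k\cdot w_k\lambda_k^{1/q}\lesssim2^{KQ\theta}H(x,2^{KQ})\,W,\qquad W:=\|(w_k\lambda_k^{1/q})_{k=0}^K\|_{\ell^q}.
\]
When $q\theta\le1$, H\"older's inequality for the weights $\lambda_k$, whose sum is at most $1$, gives
\[
W\le\Big(\sum_{k=0}^Kw_k^{1/\theta}\lambda_k\Big)^\theta\le\beta_K^\theta.
\]
When $q\theta>1$, we have $W\le\beta_K^{1/q}$, also for $q=\infty$. Since $\beta_K\ge\lambda_K\gtrsim(K+1)^{-\tau}$, this gives $W\lesssim\beta_K^\theta(K+1)^\nu$. In both cases \eqref{T} yields
\[
S_K\lesssim T^\theta H(x,T)(1+\log T)^\nu=\Psi(x,T).
\]
This proves \eqref{goal} and the theorem.
\end{proof}

\begin{remark}
The restriction $r\le1$ may be replaced by $r\le r_0$ for any fixed $r_0$, with constants depending on $r_0$. Indeed, dividing $d$ by a power of $2$ preserves the hypotheses and changes the quasi-norms by bounded factors. In particular, one may take $B=X$ when $X$ is bounded.
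\end{remark}

\subsection{Sobolev, Trudinger, and Morrey inequalities}
In the next statement, $\xi^\infty$ means $0$ for $\xi\le1$ and $\infty$ for $\xi>1$.

\begin{tw}\label{classical}
Assume \eqref{lower} with $Q\in\cP_b(X)$. Let $p,s\in\cP_b^{\log}(X)$, $q\in\cP(X)$, $\sigma>1$, and $A\in\{M,N\}$. The following hold, uniformly over balls $B$ of radius at most $1$.
\begin{enumerate}[\rm(i)]
\item Let $sp\ll Q$, and let $q\le\gamma$ if $A=N$. Then
\[
\inf_{c\in\mathbb R}\|u-c\|_{L^{\gamma(\cdot)}(B)}\le C\|u\|_{\dot A(\sigma B)}\qquad\text{and}\qquad A(X)\hookrightarrow L^{\gamma(\cdot)}(X).
\]
\item Let $sp=Q$, and let $q\in\cP^{\log}(X)$ if $A=N$. Then, whenever the denominators are positive and finite,
\[
\fint_B\exp\bigg[\bigg(\frac{|u-u_B|}{C\|u\|_{\dot A(\sigma B)}}\bigg)^{m'(x)}\bigg]\dm\le C,\qquad\int_X\Phi\Big(x,\frac{|u|}{C\|u\|_{A(X)}}\Big)\dm\le1.
\]
Here $\Phi(x,\xi)=\xi^{p(x)}$ for $\xi\le1$, and $\Phi(x,\xi)=\exp(\xi^{m'(x)}-1)$ for $\xi>1$.
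\item Let $sp\gg Q$. If $u\in\dot A(\sigma B)$, then for all $x,y\in B$ outside a null set,
\begin{equation}\label{hol}
|u(x)-u(y)|\le C\big(d(x,y)^{\alpha(x)}+d(x,y)^{\alpha(y)}\big)\|u\|_{\dot A(\sigma B)}.
\end{equation}
Moreover, $A(X)\hookrightarrow L^\infty(X)$, and \eqref{hol} holds on $X$ with $\|u\|_{A(X)}$ on the right. If $Q\in\cP_b^{\log}(X)$, then $A(X)\hookrightarrow C^{0,\alpha(\cdot)}(X)$.
\end{enumerate}
\end{tw}

\begin{proof}
(i) If $A=N$, increase $q$ to the admissible exponent $\gamma$. Then $\nu=0$ and $H$ is bounded, so $\Psi(x,t)\lesssim t^{1/\gamma(x)}$ for all $t\ge0$. Since $\alpha+Q/\gamma=0$, also $\Psi_r(x,t)\lesssim t^{1/\gamma(x)}$. Now apply Theorem~\ref{main}.

(ii) The global inequality is \eqref{glob} with $r=1$. For the local one, \eqref{loc} lets us normalize $u$ so that $\|u\|_{\dot A(\sigma B)}\approx1$ and
\[
|u-c|\le(1+\log_+(r^QF))^{1/m'},\qquad\int_BF\dm\le1,
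\]
where $r$ is the radius of $B$. Here $Q=sp$ is log-H\"older continuous, so $r^{Q(x)}\lesssim\mu(B)$ on $B$, and $\fint_Br^QF\dm\lesssim1$. Hence $|u_B-c|\lesssim1$ and $|u-u_B|\lesssim(1+\log_+(r^QF))^{1/m'}$. For $C$ large, the integrand is therefore at most $e(1+r^QF)$.

(iii) Increase $q$ to $\infty$. Then $\Psi$ is bounded, so \eqref{glob} gives the embedding into $L^\infty(X)$. By \eqref{loc}, for every ball $B'$ of radius $\rho\le1$,
\[
|u(x)-u(y)|\lesssim(\rho^{\alpha(x)}+\rho^{\alpha(y)})\|u\|_{\dot A(\sigma B')}
\]
for $x,y\in B'$ outside a null set. Let $B$ have radius $r$, and put $\eta=\min\{1,\sigma-1\}$. If $d(x,y)\ge\eta r/8$, take $B'=B$. Otherwise use the last estimate with dilation factor $2$ on a ball $B'=B(z,\rho)$. Here $z$ belongs to a fixed countable dense subset of $B$, $d(z,x)<d(x,y)$, and $\rho\in(2d(x,y),4d(x,y))$ is rational. Then $x,y\in B'$ and $2B'\subseteq\sigma B$. Only countably many balls occur, so \eqref{hol} follows.

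On $X$, use countably many balls of radius $1$ when $d(x,y)<1/2$, and the $L^\infty$ bound otherwise. Since $\alpha^->0$, the function $u$ has a uniformly continuous representative. The last assertion follows from Lemma~\ref{log} and continuity.
\end{proof}

The symmetric form of \eqref{hol} matters. For discontinuous $Q$, the estimate with $d(x,y)^{\alpha(x)}$ alone can fail \cite[Example 4.8]{ADGK}.

\subsection{A remark for Besov spaces with constant exponents}
For Ahlfors regular measures, the following embedding is due to \cite{HIT}. Recall that $\|u\|_{L^{\gamma,q}}=\|t^{1/\gamma}u^*(t)\|_{L^q(dt/t)}$, where $u^*$ is the decreasing rearrangement.

\begin{prop}
If $p,s,Q$ and $q\in(0,\infty]$ are constant, $sp<Q$, and \eqref{lower} holds, then $N^s_{p,q}(X)\hookrightarrow L^{\gamma,q}(X)$.
\end{prop}
\begin{proof}
Follow the global case of the proof of Theorem~\ref{main} with $r=1$. The numbers $S_K$ in \eqref{SK} increase with $K$, and $|u|\lesssim1\approx S_0$ on $E_0$. By \eqref{size}, $\mu(\bigcup_{k>K}E_k)\le C_12^{-KQ}$. Hence
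\[
2^{-KQ\theta}u^*(C_12^{-KQ})\lesssim\sum_{k=0}^K2^{-(K-k)Q\theta}\lambda_k^{1/q}.
\]
The right side has bounded $\ell^q$ quasi-norm in $K$, which controls the range $t\le C_1$. For $t>C_1$, use $u^*(t)\le t^{-1/p}$ and $p<\gamma$.
\end{proof}

\section{Necessity of the Lower Bound}\label{s5}

As in \cite{ADGK}, converse results need a range of $s$ in which Lipschitz functions are available:
\begin{equation}\label{S}
s^+<1,\qquad\text{or}\qquad s^+=1\ \text{ and }\ q\equiv\infty.
\end{equation}

\subsection{Cut-off functions}
The next lemma is a variant of \cite[Theorem 5.6]{ADGK}.

\begin{lemma}\label{cut}
Assume \eqref{S}, and put $\epsilon=\min\{s^-,1-s^+\}$. Let $\phi:X\to[0,1]$ be $L$-Lipschitz, $L\ge1$, and zero outside a ball $B$. Then
\[
g_j=2L^s\epsilon_j\chi_B,\qquad\epsilon_j=\min\{2^j/L,L/2^j\}^\epsilon,
\]
is a vector gradient of $\phi$, and $\|\phi\|_{\dot A(X)}\lesssim\|L^s\chi_B\|_{L^{p(\cdot)}}$.
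\end{lemma}
\begin{proof}
If $x\in B$ and $2^{-j-1}\le d(x,y)<2^{-j}$, then
\[
\frac{|\phi(x)-\phi(y)|}{d(x,y)^{s(x)}}\le\min\{1,L2^{-j}\}2^{(j+1)s(x)}\le g_j(x).
\]
By \eqref{S}, $\|(\epsilon_j)\|_{\ell^{q^-}}\lesssim1$, which gives the estimate for $A=M$. For $A=N$, use \eqref{factor} with $\lambda_j=\epsilon_j^{q^-}$, or with $\lambda_j=2^{-|j|}$ if $q\equiv\infty$.
\end{proof}

\subsection{Necessity for log-H\"older dimension}

\begin{tw}\label{nec}
Let $(X,d,\mu)$ be any metric measure space, let $p,s,Q\in\cP_b^{\log}(X)$ and $q\in\cP(X)$ satisfy \eqref{S}, and let $A\in\{M,N\}$. Each of the following implies \eqref{lower}.
\begin{enumerate}[\rm(a)]
\item Inequality \eqref{glob} holds for all $r\in(0,1]$.
\item Inequality \eqref{loc} holds for some $\sigma>1$ and all balls of radius at most $1$, and $\inf_x\mu(B(x,1))>0$.
\item $sp\ll Q$ and $A(X)\hookrightarrow L^{\gamma(\cdot)}(X)$.
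\item $sp\gg Q$ and $A(X)\hookrightarrow C^{0,\alpha(\cdot)}(X)$.
\end{enumerate}
Hence, for the exponents allowed in Theorems~\ref{main} and~\ref{classical}, each of these inequalities and embeddings (together with the infimum condition in {\rm(b)}) is equivalent to \eqref{lower}.
\end{tw}

Case (c) is \cite[Theorem 5.7(i)]{ADGK}. The other parts of that theorem assume uniform perfectness, but start from inequalities weaker than ours. The infimum condition in (b) is needed, as $X=\mathbb N$ with $\mu(\{n\})=1/n$ shows.

\begin{proof}
Let $\kappa$ be as in Lemma~\ref{props}. Choose $r_*\in(0,1/2]$ so that $1/p$ oscillates by at most $\kappa/2$ on every ball of radius $2r_*$. For $B=B(x,r)$ with $r\le r_*$, put
\[
P=\sup_{2B}p,\qquad B_j=B\big(x,(1+2^{-j})r/2\big),\qquad a_j=r^{-Q(x)}\mu(B_j).
\]
We want a uniform lower bound for $a_0$, so we may assume that $a_0\le1$. Let $\phi_j:X\to[0,1]$ be $2^{j+2}/r$-Lipschitz, equal to $1$ on $B_{j+1}$, and zero outside $B_j$. By Lemmas~\ref{cut} and~\ref{log},
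\begin{equation}\label{test}
\|\phi_j\|_{\dot A(X)}+\|r^{-s}\phi_j\|_{L^{p(\cdot)}}\lesssim2^jr^{-\alpha(x)}a_j^{1/P}.
\end{equation}
If $y\in2B$ and $t\lesssim1/\mu(B_{j+1})$, then Lemmas~\ref{log} and~\ref{props}(ii) give
\begin{equation}\label{test2}
\Psi_r(y,t)\lesssim r^{\alpha(x)}a_{j+1}^{-(1/P-\kappa/2)}.
\end{equation}
It suffices to show that
\begin{equation}\label{rec}
a_{j+1}^{1/P-\kappa/2}\lesssim2^ja_j^{1/P}\qquad(j\ge0).
\end{equation}
Indeed, \eqref{rec} gives $a_{j+1}\le D^{j+1}a_j^{1+\zeta}$ with $\zeta=\kappa p^-/2$ and a uniform $D>1$. Since $a_j\ge r^{-Q(x)}\mu(B(x,r/2))>0$, Lemma~\ref{iter} then yields $a_0\gtrsim1$.

(a) By \eqref{glob} and \eqref{test}, we have $\phi_j\lesssim2^jr^{-\alpha(x)}a_j^{1/P}\Psi_r(\cdot,F)$ a.e., where $\int_XF\dm\le1$. Evaluate this at a point $y\in B_{j+1}$ with $F(y)\le2/\mu(B_{j+1})$. Then \eqref{test2} gives \eqref{rec}. The bound for $r\le r_*$ implies \eqref{lower}.

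(c) The same argument applies, since $t^{1/\gamma(y)}=r^{\alpha(y)}(r^{Q(y)}t)^{\theta(y)}$ also satisfies \eqref{test2}.

(b) Let $v=\inf_x\mu(B(x,1))$. First take $r=r_*$, so that all powers of $r$ are comparable to $1$. We may assume that $\mu(B)\le v/2$. Apply \eqref{loc} to $\phi_j$ on $B(x,1)$. For every $c$, we have $|\phi_j-c|\ge1/2$ either on $B_{j+1}$ or on $B(x,1)\setminus B$. In the first case \eqref{rec} follows as in (a). In the second case the set has measure at least $v/2$, so it contains a point $y$ with $\Psi(y,F(y))\lesssim1$. Then $1\lesssim2^ja_j^{1/P}$, which implies \eqref{rec}. Thus $\mu(B(x,r_*))\gtrsim1$.

Next let $r\le r_*/2$, and suppose that $\mu(2B)>2^{Q(x)}\mu(B)$. Apply \eqref{loc} to $\phi_j$ on $2B$, noting that $\Psi_{2r}\approx\Psi_r$. Now $|\phi_j-c|\ge1/2$ on $B_{j+1}$ or on $2B\setminus B$, and both sets have measure $\gtrsim\mu(B_{j+1})$. So \eqref{test2} again gives \eqref{rec}, and $a_0\gtrsim1$.

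Finally, put $f(n)=(2^{-n}r_*)^{-Q(x)}\mu(B(x,2^{-n}r_*))$. We have shown that $f(0)\ge c_0$, and that $f(n)\ge c_0$ whenever $f(n)<f(n-1)$, for a uniform $c_0>0$. By induction $f(n)\ge c_0$ for all $n$, which gives \eqref{lower}.

(d) Let $r\le1$ with $\mu(B(x,r))\le1$, and put
\[
R=\min\{1,\operatorname{dist}(x,X\setminus B(x,r))\}\in[r,1].
\]
Then $B(x,R)=B(x,r)$. Let $\phi=(1-d(x,\cdot)/R)_+$. If $R<1$, then $\phi$ vanishes at a point within distance $2R$ of $x$. If $R=1$, we use $\sup|\phi|=1$. In both cases the embedding and Lemma~\ref{cut} give
\[
1\lesssim R^{\alpha(x)}\|\phi\|_{A(X)}\lesssim R^{-Q(x)/p(x)}\mu(B(x,R))^{1/P},\qquad P=\sup_{B(x,R)}p.
\]
By Lemma~\ref{log}, $\mu(B(x,r))\gtrsim R^{Q(x)}\ge r^{Q(x)}$.
\end{proof}

\subsection{Necessity for measurable dimension}

\begin{tw}\label{necpt}
Let $p,s\in\cP_b^{\log}(X)$, $s^+\le1$, and $Q\in\cP_b(X)$. The conclusion of Theorem~\ref{main}{\rm(iii)} holds for all $r\in(0,1]$ if and only if \eqref{lower} holds after $Q$ is changed on a null set.
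\end{tw}
\begin{proof}
Sufficiency follows from Theorem~\ref{main}. For necessity, let $B=B(z,r)$ with $r\le1$, and let $Q_0$ be the essential infimum of $Q$ on $\frac12B$. Let $\phi:X\to[0,1]$ be $2/r$-Lipschitz, equal to $1$ on $\frac12B$, and zero outside $B$. For $\Lambda\ge1$ put
\[
h=\Lambda r^{s(z)-Q_0/p(z)},\qquad u=h\phi,\qquad g=2hr^{-s}\chi_B.
\]
Then $g$ is a scalar gradient of $u$, and $G\approx\Lambda^pr^{-Q_0}\chi_B$ by Lemma~\ref{log}.

Suppose that $\mu(B)\le c\Lambda^{-p^+}r^{Q_0}$ with $c$ small, so that $\int_XG\dm\le1$. Choose $x\in\frac12B$ at which \eqref{pt} holds and $r^{Q_0}/2\le r^{Q(x)}\le r^{Q_0}$. Then $u(x)\approx\Lambda r^{\alpha(x)}$, and Lemma~\ref{props}(ii) gives $\Lambda\lesssim\Lambda^{1-\kappa p^-}$. This is false for a sufficiently large fixed $\Lambda$. Hence $\mu(B)\gtrsim r^{Q_0}\ge r^{Q(x)}$ for a.e.\ $x\in\frac12B$.

Let $z$ run through a countable dense set and $r$ through the dyadic radii. Since $B\subseteq B(x,2r)$, we obtain \eqref{lower} for all $x$ outside a null set. Redefine $Q=Q^+$ on that set. Its complement is dense, so \eqref{lower} then holds everywhere with a smaller $b$.
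\end{proof}

\section{Optimality}\label{s6}

\subsection{The target and the range of $q$}
In this subsection $\mu$ is Ahlfors $Q(\cdot)$-regular, $Q\in\cP_b^{\log}(X)$, and \eqref{S} holds. If $A=N$, we also assume that $s^+<1$ and $q\in\cP^{\log}(X)$.

Fix $x\in X$ and put $B_k=B(x,2^{-k})$. Let $\phi_k:X\to[0,1]$ be $2^{k+1}$-Lipschitz, equal to $1$ on $B_{k+1}$, and zero outside $B_k$.

\begin{lemma}\label{sums}
For $a_0,\dots,a_K\ge0$, the function $u=\sum_{k=0}^Ka_k2^{kQ(x)\theta(x)}\phi_k$ satisfies $\|u\|_{A(X)}\lesssim\|a\|_{\ell^{m(x)}}$.
\end{lemma}
\begin{proof}
Assume that $\|a\|_{\ell^{m(x)}}=1$, and put $f_k=2^{kQ(x)/p(x)}\chi_{B_k}$. The upper measure bound and Lemma~\ref{log} give $\int f_k^p\dm\lesssim1$. For fixed $\delta>0$, estimating a sum by its largest weighted term shows that
\begin{equation}\label{conv}
\int_X\Big(\sum_k2^{-\delta|j-k|}f_k\Big)^p\dm\lesssim\sum_k2^{-\delta p^-|j-k|/2}\int_Xf_k^p\dm\lesssim1.
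\end{equation}
Since $u\le\sum_k2^{-ks^-}f_k$, this bounds $\|u\|_{L^{p(\cdot)}}$. By Lemmas~\ref{cut} and~\ref{log}, $u$ has the vector gradient
\[
g_j=C\sum_k2^{-\epsilon|j-k|}a_kf_k.
\]
Put $\lambda_k=a_k^{m(x)}+2^{-k}$, omitting the first term if $m(x)=\infty$. Then $\sum_k\lambda_k\le3$, and Lemma~\ref{log} gives $a_k\lesssim\lambda_k^{1/m(y)}$ for $y\in B_k$.

If $A=N$, let $\tilde\lambda_j=\sum_k2^{-\delta|j-k|}\lambda_k$ with $\delta=\epsilon\min\{1,q^-\}/2$. Then $\sum_j\tilde\lambda_j\lesssim1$ and
\[
g_j\lesssim\tilde\lambda_j^{1/q}\sum_k2^{-\epsilon|j-k|/2}f_k.
\]
The claim follows from \eqref{conv} and \eqref{factor}.

If $A=M$, let $v=\min\{1,q^-\}$. Then $\|(g_j)\|_{\ell^q}\lesssim h:=(\sum_k(a_kf_k)^v)^{1/v}$ pointwise. For $y\in B_0$, let $n\le K$ be the largest index with $y\in B_n$. For $k\le n$ we have $a_kf_k(y)\lesssim(2^{kQ(x)}\lambda_k)^{1/p(y)}$, and so
\[
h(y)^{p(y)}\lesssim\max_{k\le n}2^{(n-k)Q(x)/2}2^{kQ(x)}\lambda_k.
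\]
Since $\mu(B_n)\lesssim2^{-nQ(x)}$, we get $\int h^p\dm\lesssim\sum_n\sum_{k\le n}2^{-(n-k)Q(x)/2}\lambda_k\lesssim1$.
\end{proof}

Call $\widetilde\Psi:X\times[0,\infty)\to[0,\infty)$ \texttt{regular} if it is non-decreasing in $t$ and, for each $R$, there is $C_R$ such that
\[
\widetilde\Psi(y,t)\le C_R\widetilde\Psi(x,t)\quad\text{whenever }t\ge1\text{ and }d(x,y)\le Rt^{-1/Q(x)}.
\]
The function $\Psi$ itself is regular. Indeed, for such $x$, $y$, and $t$, the values of $\theta$ and of $1/m$ at $x$ and $y$ differ by $O(1/(1+\log t))$, and $H\approx(|\theta|+1/(1+\log t))^{-1/m'}$. We define $\|u\|_{\widetilde\Psi,X}$ as in Section~\ref{s2}.

\begin{tw}\label{opt}
Under the assumptions of this subsection, the following hold.
\begin{enumerate}[\rm(i)]
\item Let $m\le\gamma$, which is automatic if $A=M$. If $\widetilde\Psi$ is regular and $\|u\|_{\widetilde\Psi,X}\lesssim\|u\|_{A(X)}$ for all $u\in A(X)$, then $\Psi(x,t)\lesssim\widetilde\Psi(x,t)$ for all $x\in X$ and $t\ge2^{Q^++1}/b$.
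\item Let $A=N$, and let $q(x)>\gamma(x)$ at some point $x$. Then \eqref{glob} with $r=1$ fails if $\tau$ is replaced by $1$. If also $sp\ll Q$, then $N(X)$ does not embed into $L^{\gamma(\cdot)}(X)$.
\end{enumerate}
\end{tw}

\begin{proof}
(i) Let $K\ge0$ be the largest integer with $b2^{-(K+1)Q(x)}\ge2/t$. Then $2^{KQ(x)}\approx t$. Choose $a$ of norm $1$ giving equality in H\"older's inequality against $(2^{kQ(x)\theta(x)})_{k=0}^K$. By Lemmas~\ref{sums} and~\ref{props}, we have $\|u\|_{A(X)}\lesssim1$ and $u\approx\Psi(x,t)$ on $B_{K+1}$. By hypothesis, $u\lesssim\widetilde\Psi(\cdot,F)$ a.e., where $\int_XF\dm\le1$. Evaluate this at $y\in B_{K+1}$ with $F(y)\le2/\mu(B_{K+1})\le t$, and use regularity.

(ii) Take $\tau=1$. Choose $\theta_1>1/q(x)$ and $k_1$ such that $\theta\ge\theta_1$ on $B_{k_1}$. For $y\in B_{k_1}$, both $\Psi(y,t)$ and $t^{1/\gamma(y)}$ are at most a constant times
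\[
\Theta(y,t):=t^{\theta(y)}(1+\log_+t)^{\nu(y)}.
\]
Let $K$ be large, and let $a_k=(k+1)^{-1/q(x)}$ for $k\le K$. Then $\|u\|_{N(X)}\lesssim(\log K)^{1/q(x)}$. If either embedding held, there would be $F$ with $\int_XF\dm\le1$ and
\[
u\lesssim(\log K)^{1/q(x)}\,\Theta(\cdot,F)\quad\text{on }B_{k_1}\setminus Z,
\]
where $Z$ is a null set. We have $\sum_{k=k_1}^K(k+1)^{-1}\ge\frac12\log K$. So Lemma~\ref{nested} provides $k\in[k_1,K]$ and $y\in B_{k+1}\setminus Z$ with
\[
F(y)\lesssim\frac{2^{kQ(x)}}{(k+1)\log K}.
\]
The functions $\theta$ and $\nu$ are log-H\"older continuous, and $\nu(x)=\theta(x)-1/q(x)$. Hence Lemma~\ref{log} gives
\[
\Theta(y,F(y))\lesssim a_k2^{kQ(x)\theta(x)}(\log K)^{-\theta_1}\le u(y)(\log K)^{-\theta_1}.
\]
Thus $1\lesssim(\log K)^{1/q(x)-\theta_1}$, which is false for large $K$.
\end{proof}

\subsection{Continuity of the exponents}
Both examples below use $s\equiv1$ and the set $X=\bigcup_{n\ge1}\{x_n,y_n,z_n\}\subseteq\mathbb R$, where
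\[
x_n=3n,\qquad y_n=3n+\rho_n,\qquad z_n=3n-R_n,\qquad0<\rho_n<R_n\le1/2.
\]
The masses satisfy $\mu(\{x_n\})\ge\rho_n^3$, $\mu(\{y_n\})=R_n^3$, and $\mu(\{z_n\})=1$. It follows that $\mu(B(x,r))\ge r^3/8$ for all $x\in X$ and $r\le1$.

\begin{example}\label{ex1}
\emph{Theorem~\ref{nec}{\rm(c)} fails for measurable $Q$.} Take $p\equiv1$, $R_n=2^{-n}$, $\rho_n=R_n^2$, and $\mu(\{x_n\})=\rho_n^2$. Let $Q(x_n)=2$, and let $Q=3$ elsewhere. Then \eqref{lower} fails at the atoms $x_n$, since $\mu(B(x_n,R_n))\le2R_n^3$.

Here $\gamma(x_n)=2$, and $\gamma=3/2$ elsewhere. Theorem~\ref{classical} with constant dimension $3$ gives $M^{1,1}(X)\hookrightarrow L^{3/2}(X)$. For a scalar gradient $g$ of $u$,
\[
\mu(\{x_n\})^{1/2}|u(x_n)|\le\mu(\{y_n\})^{2/3}|u(y_n)|+\mu(\{x_n\})g(x_n)+\mu(\{y_n\})g(y_n).
\]
The $\ell^2$ norm of the right side is at most $\|u\|_{L^{3/2}}+\|g\|_{L^1}$. Hence $M^{1,1}(X)\hookrightarrow L^{\gamma(\cdot)}(X)$.
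\end{example}

\begin{example}\label{ex2}
\emph{No weaker modulus of continuity for $p$ suffices.} Let $w:(0,\infty)\to(0,1]$ be non-decreasing, and suppose that $w(\rho_n)\log(1/\rho_n)\to\infty$ for some $\rho_n\le1/4$. Put $p(x_n)=1+w(\rho_n)$, and let $p=1$ elsewhere. Then $|p(x)-p(y)|\le w(d(x,y))$. Take $Q\equiv3$, $R_n=\rho_n^{1/p(x_n)}$, and $\mu(\{x_n\})=\rho_n^3$. Thus \eqref{lower} holds and $sp\ll Q$.

The function $u_n=R_n^{-2}\chi_{\{x_n,y_n\}}$ has the scalar gradient $g_n=u_n/R_n\ge u_n$, and $\int_Xg_n^p\dm=2$. So $(u_n)$ is bounded in $M^{1,p(\cdot)}(X)$. On the other hand,
\[
\|u_n\|_{L^{\gamma(\cdot)}}\ge R_n^{-2}\rho_n^{3/\gamma(x_n)}=R_n/\rho_n\ge\rho_n^{-w(\rho_n)/2}\longrightarrow\infty.
\]
\end{example}

\end{document}
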